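\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Random data on irrational tori: a short proof]{2D cubic nonlinear Schr\"odinger equation with\\ random data on irrational tori: a short proof}
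\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bourgain and of Fan, Ou, Staffilani and Wang on the local flow of the Wick ordered cubic nonlinear Schr\"odinger equation with Gaussian free field data on a rational or irrational 2D torus. Randomness enters through one estimate for the nonlinearity, and this estimate is linear in the Gaussians.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof that the Wick ordered cubic nonlinear Schr\"odinger equation (NLS) with Gaussian free field data is almost surely locally well-posed on every rectangular 2D torus. Such a torus is called \emph{rational} or \emph{irrational} according to the ratio of its periods. On a rational torus the linear flow is periodic in time, and Bourgain \cite{B93} derived the $L^4$ Strichartz estimate from a divisor bound. For irrational tori the same estimate is due to Bourgain and Demeter \cite{BD}. In both cases it gives a local flow in $H^s$ for $s>0$. The free field, and with it the Gibbs measure, lives just below $L^2$.

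Bourgain \cite{B96} closed this gap on the square torus by writing the solution as the random linear evolution plus a smoother remainder. Fan, Ou, Staffilani and Wang \cite{FOSW} extended his theorem to irrational tori. They prove new lattice counting lemmas and then go through thirteen cases, sorted by which inputs are random and by the order of their frequencies. Deng, Nahmod and Yue treated all odd powers \cite{DNY1} and developed a theory of random tensors \cite{DNY2}. Oh and Wang \cite{OW} used the random tensor estimate of \cite{DNY2} to streamline Bourgain's proof on the square torus. Their argument, the simplest earlier one that we know, estimates the purely stochastic term and four different random operators one after another.

We keep Bourgain's decomposition but replace all of these estimates by one. Put a dyadic block of the data, of frequency $L$, into one slot of the resonant quadrilinear form. We show that the resulting trilinear form gains $L^{-1/4+}$ on \emph{arbitrary} $\ell^2$ sequences supported in boxes of side $O(L)$. Since these sequences are arbitrary, they may be other pieces of the same random data. Products of Gaussians therefore never have to be analyzed, and the rest of the proof is deterministic. We use no Wiener chaos estimate, no random matrix bound and no divisor bound. The only lattice point count is that a strip or a thin annulus meets a box of side $L$ in $O(L)$ points.

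The quantity just described is the injective norm of a Gaussian tensor, whereas the earlier proofs work with norms of random matrices. Bounds for such norms go back to Lata\l a \cite{L}. We use the elementary argument of Aden-Ali \cite{AA}, which comes from the PAC-Bayesian method of statistics (see \cite{AC,Z}) and is reproduced in Lemma \ref{lem:gauss}. Our contribution is to reduce the NLS problem to this norm and to check that the Strichartz estimate supplies the variance bound which that argument needs. We quote two results without proof: the Strichartz estimate, as does \cite{FOSW}, and the standard Duhamel estimate in $X^{s,b}$.

\subsection{Statement of the main result}
Fix $\gamma>0$. Let $\T^2=(\R/2\pi\Z)^2$, with normalized measure, and let $\Delta_\gamma=\partial_{x_1}^2+\gamma\partial_{x_2}^2$. For $p=(p',p'')$ and $q=(q',q'')$ put
\[
\langle p,q\rangle_\gamma=p'q'+\gamma p''q'',\qquad Q(p)=\langle p,p\rangle_\gamma .
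\]
We identify a distribution $f$ with its sequence of Fourier coefficients $f(n)$, $n\in\Z^2$. The linear flow is
\[
S(t)f=\sum_n f(n)e^{in\cdot x+itQ(n)},
\]
and $P_{\le N}$ is the projection onto $|n|\le N$. The Wick ordered nonlinearity $\NN(u)=(|u|^2-2\int|u|^2)u$ equals $\NN(u,u,u)$, where
\begin{equation}\label{eq:N}
\NN(f_1,f_2,f_3)(n_4)=\sum_{n_1-n_2+n_3=n_4}m\,f_1(n_1)\overline{f_2(n_2)}f_3(n_3),\qquad m=1-\one_{n_1=n_2}-\one_{n_3=n_2}.
\end{equation}
Note that $|m|\le1$. The data are
\[
u_0=\sum_{n\in\Z^2}\kappa_n\,g_n(\omega)e^{in\cdot x},\qquad |\kappa_n|\lesssim\langle n\rangle^{-1},
\]
where the $g_n$ are independent complex Gaussians with $\E|g_n|^2=1$ and the $\kappa_n$ are deterministic. The choice in \cite{FOSW} is $\kappa_n=1/|n|$ for $n\ne0$. For $N\ge1$ let $u_N$ solve
\begin{equation}\label{eq:nls}
i\partial_tu_N-\Delta_\gamma u_N=\pm P_{\le N}\NN(u_N),\qquad u_N(0)=P_{\le N}u_0 .
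\end{equation}
This is an ODE, and its solution is global because mass is conserved. We allow both signs, so by complex conjugation the sign in front of $\Delta_\gamma$ is also immaterial. The Duhamel operator is
\[
\II F(t)=\mp i\int_0^tS(t-t')F(t')\,dt',
\]
and $X^{s,b}_T$ denotes Bourgain's space on $[-T,T]$; see Subsection \ref{sec:xsb}.

\begin{thm}\label{thm:main}
Let $0<s<\frac14$. There is $b>\frac12$ such that for almost every $\omega$ there is a time $T=T_\omega>0$, independent of $N$, with the following properties.
\begin{enumerate}
\item[(i)] For every $N$, the function $w_N=u_N-S(t)P_{\le N}u_0$ satisfies $\|w_N\|_{X^{s,b}_T}\le1$.
\item[(ii)] As $N\to\infty$, $w_N$ converges in $X^{s,b}_T$ to a limit $w$.
\item[(iii)] For $u=S(t)u_0+w$, the limit $\NN(u):=\lim_{N\to\infty}\NN(P_{\le N}u)$ exists in $X^{s,b-1}_T$, and
\[
u=S(t)u_0+\II\NN(u)\quad\text{on }[-T,T].
\]
No other $w$ in the unit ball of $X^{s,b}_T$ has this property.
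\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is obtained by letting $T\to0$ along a sequence in the next statement.

\begin{thm}\label{thm:quant}
Let $0<s<\frac14$. There are $b>\frac12$ and $\alpha,T_0>0$ such that, for each $0<T\le T_0$, properties \textup{(i)--(iii)} hold outside an event of probability at most $e^{-T^{-\alpha}}$.
\end{thm}

These results contain Theorems 1.1 and 1.2 of \cite{FOSW}, which are stated for some small $s>0$ and with convergence in $X^{s',b}$ for $s'<s$. We have not tried to optimize the exponent $\frac14$. As in \cite{FOSW}, we refer to \cite{B96} for the passage from the local theory to a global flow.

\subsection{The Picard iteration and the main proposition}
For $1\le N\le\infty$, with $P_{\le\infty}$ the identity, set
\[
\GG_N(w)=P_{\le N}\,\II\,\NN\big(S(t)P_{\le N}u_0+w\big).
\]

\begin{prop}\label{prop:picard}
Let $0<s<\frac14$. There are $b>\frac12$ and $\alpha,T_0>0$ such that, for $0<T\le T_0$, the following holds outside an event of probability at most $e^{-T^{-\alpha}}$. For every $1\le N\le\infty$, the map $\GG_N$ is well defined, with $\NN$ understood as in \textup{(iii)}, and is a contraction of the closed unit ball of $X^{s,b}_T$. Its fixed point $w_N$ converges to $w_\infty$ in $X^{s,b}_T$ as $N\to\infty$.
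\end{prop}

For finite $N$ the fixed point is continuous in time and has frequencies $|n|\le N$. Hence $S(t)P_{\le N}u_0+w_N$ solves the ODE \eqref{eq:nls} and equals $u_N$. For $N=\infty$ the fixed point equation is the Duhamel formula in (iii). So Proposition \ref{prop:picard} implies Theorem \ref{thm:quant}.

\section{Proof of Proposition \ref{prop:picard}: reduction to two estimates}

\subsection{Notation}
We fix
\[
\eps=\tfrac1{20}\min\big(s,\tfrac14-s\big),\qquad b=\tfrac12+\eps,\qquad \beta=\tfrac12-2\eps .
\]
Implicit constants depend only on $\gamma$, $s$ and $\sup_n\langle n\rangle|\kappa_n|$. The letter $L$ denotes a dyadic number $1,2,4,\dots$, and $P_L$ is the projection onto $L/2<|n|\le L$, or onto $|n|\le 1$ if $L=1$. We write $P_{>N}=1-P_{\le N}$, and $\|\cdot\|_2$ for the $\ell^2$ norm. An \emph{$L$-box} is an integer translate of $R_L=[-3L,3L]^2\cap\Z^2$.

For $\bn=(n_1,n_2,n_3,n_4)\in(\Z^2)^4$ and $\mu\in\R$ let
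\[
\Phi(\bn)=Q(n_1)-Q(n_2)+Q(n_3)-Q(n_4),\qquad
\Gamma_\mu=\{\bn:\ n_1-n_2+n_3=n_4,\ |\Phi(\bn)-\mu|\le1\}.
\]
Let $\NN_\mu(f_1,f_2,f_3)$ be the sum \eqref{eq:N} restricted to $\bn\in\Gamma_\mu$. Its pairing with $f_4$ is
\[
\Lambda_\mu(f_1,f_2,f_3,f_4)=\sum_{\bn\in\Gamma_\mu}m(\bn)\,f_1(n_1)\overline{f_2(n_2)}f_3(n_3)\overline{f_4(n_4)} .
\]

\subsection{A norm on the data}
Define the seminorm
\begin{equation}\label{eq:bracket}
[f]_L=\sup|\Lambda_\mu(f_1,f_2,f_3,f_4)| .
\end{equation}
The supremum is over all $\mu\in\R$, all $j\in\{1,2,3\}$, and all quadruples such that $f_j=P_Lf$ and each of the other three sequences has $\ell^2$ norm at most $1$ and is supported in some $L$-box. Put
\[
\|f\|_Y=\sup_L\Big(L^{-\eps}\|P_Lf\|_2+L^{s+15\eps}[f]_L\Big),
\]
and let $Y$ be the space of those $f$ for which $\|f\|_Y<\infty$ and $\|P_{>N}f\|_Y\to0$ as $N\to\infty$.

The following proposition is the only probabilistic step. It is proved in Section \ref{sec:random}.

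\begin{prop}\label{prop:random}
Let $K\ge1$. Outside an event of probability $O(e^{-K^2})$,
\[
\|u_0\|_Y\lesssim K\qquad\text{and}\qquad\|P_{>N}u_0\|_Y\lesssim KN^{-\eps}\quad\text{for all }N\ge1 .
\]
\end{prop}

The second proposition is deterministic. It is proved in Section \ref{sec:tri}.

\begin{prop}\label{prop:tri}
Let $0<T\le1$ and $u_j=S(t)f_j+w_j$, with $f_j\in Y$ and $w_j\in X^{s,b}_T$ for $j=1,2,3$. Then $\NN(P_{\le N}u_1,P_{\le N}u_2,P_{\le N}u_3)$ converges in $X^{s,-\beta}_T$ as $N\to\infty$, and the limit satisfies
\begin{equation}\label{eq:tri}
\|\NN(u_1,u_2,u_3)\|_{X^{s,-\beta}_T}\lesssim\prod_{j=1}^3\big(\|f_j\|_Y+\|w_j\|_{X^{s,b}_T}\big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:picard}]
Apply Proposition \ref{prop:random} with $K=T^{-\eps/4}$. For small $T$ the exceptional event has probability at most $e^{-T^{-\alpha}}$ with $\alpha=\eps/4$. Outside it, $u_0\in Y$ and $\|P_{\le N}u_0\|_Y\lesssim K$ for all $N\le\infty$. Since $-\beta>b-1$, Proposition \ref{prop:tri} gives the limit required in (iii).

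Write $\|\cdot\|$ for the norm of $X^{s,b}_T$. By \eqref{eq:tri} and the Duhamel estimate \eqref{eq:duhamel} below, for $w,w'$ in the unit ball,
\[
\|\GG_N(w)\|\lesssim T^\eps K^3,\qquad \|\GG_N(w)-\GG_N(w')\|\lesssim T^\eps K^2\|w-w'\| .
\]
As $T^\eps K^3=T^{\eps/4}$, every $\GG_N$ is a contraction of the unit ball once $T_0$ is small. With $u=S(t)u_0+w_\infty$ and $u_N=S(t)P_{\le N}u_0+w_N$, the fixed points satisfy
\[
w_\infty-w_N=P_{>N}w_\infty+P_{\le N}\II\big(\NN(u)-\NN(u_N)\big).
\]
The same two estimates give, for $T_0$ small,
\[
\|w_\infty-w_N\|\le\|P_{>N}w_\infty\|+\tfrac12\big(\|P_{>N}u_0\|_Y+\|w_\infty-w_N\|\big).
\]
Both $\|P_{>N}w_\infty\|$ and $\|P_{>N}u_0\|_Y$ tend to zero, so $w_N\to w_\infty$.
\end{proof}

\section{Preliminaries}

\subsection{The $X^{s,b}$ space}\label{sec:xsb}
For a function $v$ on $\R\times\T^2$ and any $s,b\in\R$, write
\begin{equation}\label{eq:xsb}
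v(t)=\int_\R e^{it\tau}S(t)\tilde v(\tau)\,d\tau,\qquad
\|v\|_{X^{s,b}}^2=\int_\R\langle\tau\rangle^{2b}\|\tilde v(\tau)\|_{H^s}^2\,d\tau .
\end{equation}
The space $X^{s,b}_T$ consists of the restrictions to $[-T,T]$, with the quotient norm. Multiplication by a function in $C_c^\infty(\R_t)$ is bounded on $X^{s,b}$. The projections $P_{\le N}$ have norm at most $1$ on these spaces and converge strongly to the identity. For $b>\frac12$, Cauchy--Schwarz gives
\begin{equation}\label{eq:wiener}
\int_\R\|\tilde v(\tau)\|_{H^s}\,d\tau\lesssim\|v\|_{X^{s,b}},
\end{equation}
so that $X^{s,b}\subset C_tH^s$. We quote the Duhamel estimate from \cite[Lemma 2.1]{GTV}: if $0\le\beta<\frac12<b\le1-\beta$ and $0<T\le1$, then
\begin{equation}\label{eq:duhamel}
\|\II F\|_{X^{s,b}_T}\lesssim T^{1-b-\beta}\|F\|_{X^{s,-\beta}_T}.
\end{equation}
With our parameters, $1-b-\beta=\eps$.

\subsection{A deterministic estimate}
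The Strichartz estimate of \cite[Theorem 2.4]{BD} states that, for every $\eta>0$ and every $f$ with frequencies in $R_L$,
\begin{equation}\label{eq:str}
\|S(t)f\|_{L^4([-1,1]\times\T^2)}\lesssim_\eta L^\eta\|f\|_2 .
\end{equation}
(It is formulated there for $\frac12<\gamma<2$. Other values of $\gamma$ reduce to these by passing to a rectangular sublattice and rescaling time.) The estimate holds in every $L$-box, because
\[
\big|S(t)(e^{ic\cdot x}f)(x)\big|=\big|S(t)f\big(x+t\nabla Q(c)\big)\big|\qquad\text{for }c\in\Z^2.
\]
We use it only in the following standard form.

\begin{lem}\label{lem:str}
If $a_1,\dots,a_4\ge0$ are each supported in an $L$-box, then for every $\mu\in\R$
\[
\sum_{\bn\in\Gamma_\mu}\prod_{i=1}^4a_i(n_i)\lesssim L^\eps\prod_{i=1}^4\|a_i\|_2 .
\]
In particular, $[f]_L\lesssim L^\eps\|P_Lf\|_2$.
\end{lem}

\begin{proof}
The Fourier transform of $(1-|t|)_+$ is nonnegative, and is at least $\frac12$ on $[-1,1]$. Hence the sum is at most
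\[
2\int_{-1}^1(1-|t|)e^{-it\mu}\int_{\T^2}S(t)a_1\,\overline{S(t)a_2}\,S(t)a_3\,\overline{S(t)a_4}\,dx\,dt .
\]
Apply H\"older's inequality and \eqref{eq:str} with $\eta=\eps/4$.
\end{proof}

\subsection{A probabilistic estimate}
The next lemma is a tail version of the Euclidean case of the main theorem of \cite{AA}, and the proof is the one given there. We write $g\cdot y=\sum_n g_ny_n$.

\begin{lem}\label{lem:gauss}
Let $F:(\C^d)^3\to\C^d$ be trilinear, and let $A$ be the set of $a=(a_1,a_2,a_3)$ with all $\|a_i\|_2\le1$. Let $\xi\in(\C^d)^3$ have independent complex Gaussian coordinates of variance $1/\lambda$, and suppose that
\[
\E_\xi\|F(a+\xi)\|_2^2\le\sigma^2\qquad\text{for all }a\in A,
\]
where $\sigma>0$. If $g$ is a standard complex Gaussian vector in $\C^d$ and $r>0$, then with probability at least $1-e^{-r}$,
\[
\sup_{a\in A}|g\cdot F(a)|\le\sigma\sqrt{r+3\lambda}.
\]
\end{lem}

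\begin{proof}
Take $\xi$ independent of $g$. Put $\theta=\sqrt{r+3\lambda}/\sigma$ and
\[
\Psi(x)=2\theta\RE\big(g\cdot F(x)\big)-\theta^2\|F(x)\|_2^2,\qquad Z=\E_\xi\,e^{\Psi(\xi)} .
\]
Since $\E_ge^{\Psi(x)}=1$ for each $x$, we have $\E_gZ=1$. So $Z\le e^r$ with probability at least $1-e^{-r}$. Fix such a $g$, and let $a\in A$. The density of $\xi$ is proportional to $e^{-\lambda\|x\|_2^2}$. Translating by $a$ and using Jensen's inequality, we get
\[
e^r\ge Z=\E_\xi\exp\Big(\Psi(a+\xi)-2\lambda\RE(\bar a\cdot\xi)-\lambda\|a\|_2^2\Big)\ge\exp\big(\E_\xi\Psi(a+\xi)-3\lambda\big).
\]
By trilinearity and independence, $\E_\xi F(a+\xi)=F(a)$. Therefore
\[
2\theta\RE\big(g\cdot F(a)\big)\le r+3\lambda+\theta^2\sigma^2=2\theta\sigma\sqrt{r+3\lambda}.
\]
Rotating the phase of $a_1$ replaces the real part by the modulus.
\end{proof}

\section{Counting lemmas}

Fix $\mu\in\R$ and $L$-boxes $B_1,\dots,B_4$, and let
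\begin{equation}\label{eq:Sigma}
\Sigma=\{\bn\in\Gamma_\mu\cap(B_1\times\dots\times B_4):\ m(\bn)\ne0\}.
\end{equation}

\begin{lem}\label{lem:count}
Let $\{i,j,k,l\}=\{1,2,3,4\}$.
\begin{enumerate}
\item[(a)] There are $O(L)$ points of $\Sigma$ with prescribed $n_i$ and $n_j$.
\item[(b)] If $a,a'\ge0$ have $\ell^2$ norm at most $1$, then
\[
\sum_{n_i,n_j}\Big(\sum_{n_k,n_l:\ \bn\in\Sigma}a(n_k)a'(n_l)\Big)^2\lesssim L^{1+\eps}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $p=n_1-n_2=n_4-n_3$ and $q=n_3-n_2=n_4-n_1$. These vectors range over squares of side $12L$, and $\Phi(\bn)=-2\langle p,q\rangle_\gamma$. Prescribing two frequencies prescribes one of $p$, $q$, $p+q$, $p-q$, and $\bn$ is then determined by $(p,q)$.

Suppose that $p$ is prescribed; the case of $q$ is symmetric. If $p=0$, then $m\ne0$ forces $q=0$. If $p\ne0$, then $\Phi$ is an affine function of $q$ with slope $\gtrsim1$ in one coordinate. Each of the $O(L)$ values of the other coordinate leaves $O(1)$ choices for this one.

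If $p+q$ or $p-q$ is prescribed, then $\Phi$ is a quadratic polynomial in $p'$ with leading coefficient $\pm2$. For each of the $O(L)$ values of $p''$, it lies in $[\mu-1,\mu+1]$ for $O(1)$ integers $p'$.

(b) We may assume that $a$ and $a'$ are supported in $B_k$ and $B_l$. Expanding the square gives a sum over pairs $\bn,\bn^*\in\Sigma$ with the same $i$th and $j$th entries. Subtract the relations defining $\Gamma_\mu$ for $\bn$ and for $\bn^*$. This shows that $(n_k,n_k^*,n_l,n_l^*)$ lies in $\Gamma_{-1}\cup\Gamma_1$, after exchanging its last two entries if $k-l$ is odd. By (a), each such quadruple arises from $O(L)$ pairs $(n_i,n_j)$. Now apply Lemma \ref{lem:str}.
\end{proof}

The supremum in \eqref{eq:bracket} involves infinitely many boxes and values of $\mu$, but only polynomially many different forms. Reductions of this kind also appear in \cite{FOSW,DNY2,OW}. Here we obtain one from the classical count of the faces of a hyperplane arrangement.

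\begin{lem}\label{lem:kernels}
As $\bc\in(\Z^2)^4$ and $\mu\in\R$ vary, there are only $O(L^{72})$ different functions on $(R_L)^4$ of the form
\[
\bh\mapsto(m\one_{\Gamma_\mu})(\bc+\bh).
\]
\end{lem}

\begin{proof}
The value at $\bn=\bc+\bh$ is determined by the signs, in $\{-,0,+\}$, of eight numbers. These are $\Phi(\bn)-\mu\pm1$ and the coordinates of $n_1-n_2+n_3-n_4$, $n_1-n_2$ and $n_3-n_2$. Put $\nu=\Phi(\bc)-\mu$, so that
\[
\Phi(\bn)-\mu=\nu+\bc\cdot\nabla\Phi(\bh)+\Phi(\bh).
\]
For fixed $\bh$, all eight numbers are affine functions of $(\bc,\nu)\in\R^9$. So our function is determined by the sign pattern of $O(L^8)$ affine functions on $\R^9$.

It remains to recall that the largest number $\rho(M,d)$ of sign patterns of $M$ affine functions on $\R^d$ is at most $(2M+1)^d$. The set on which the first $M-1$ functions have given signs is convex. The last function can split it, into at most three parts, only if that function is nonconstant and the set meets its zero hyperplane. Thus $\rho(M,d)\le\rho(M-1,d)+2\rho(M-1,d-1)$, and the bound follows by induction from $\rho(0,d)=\rho(M,0)=1$.
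\end{proof}

\section{Proof of Proposition \ref{prop:random}: the random estimate}\label{sec:random}

We show that, outside an event of probability $O(e^{-K^2})$,
\begin{equation}\label{eq:goal}
\|f\|_2\lesssim K,\qquad[f]_L\lesssim KL^{-1/4+\eps}
\end{equation}
for every $L$ and every $f$ of the form $P_Lu_0$ or $P_LP_{>N}u_0$. This suffices, because $s+16\eps-\frac14\le-\eps$ and $P_LP_{>N}=0$ unless $L>N$. For a given $L$ there are $O(L^2)$ such $f$. Each has the form $f(n)=\kappa_n'g_n$, where $\kappa'$ is deterministic, is supported in $R_L$, and satisfies $|\kappa_n'|\lesssim L^{-1}$.

Let $d=\#R_L\sim L^2$. Since $\E\exp\big(\frac12\sum_{R_L}|g_n|^2\big)=2^d$, we have $\sum_{R_L}|g_n|^2\le4K^2d$ outside an event of probability $e^{-K^2d}$. Summing over $L$ gives the first bound in \eqref{eq:goal}.

\subsection{A single form}
Fix $L$, $f$, $\mu$, a slot $j\in\{1,2,3\}$, and $L$-boxes $B_1,\dots,B_4$ with $B_j=R_L$. Let $\Sigma$ be as in \eqref{eq:Sigma}. For a triple $a=(a_i)_{i\ne j}$ with $a_i\in\ell^2(B_i)\cong\C^d$, define
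\[
G(a)(n_j)=\sum_{(n_i)_{i\ne j}:\ \bn\in\Sigma}m(\bn)\prod_{i\ne j}a_i(n_i),\qquad F(a)(n_j)=\kappa'_{n_j}G(a)(n_j).
\]
Up to complex conjugations, which change neither the law of $g$ nor the unit balls, the form $\Lambda_\mu$ with $f_j=f$ is $g\cdot F(a)$.

Let $a$ and $\xi$ be as in Lemma \ref{lem:gauss}. Expand $G(a+\xi)$ into eight terms $G_I$, where $I$ is the set of slots occupied by $\xi$. The coordinates of $\xi$ are independent and centered, so
\[
\E_\xi\|G_I\|_2^2=\lambda^{-|I|}\sum_{n_j,\,(n_i)_{i\in I}}\Big|\sum_{(n_l)_{l\notin I\cup\{j\}}:\ \bn\in\Sigma}m(\bn)\prod_{l\notin I\cup\{j\}}a_l(n_l)\Big|^2 .
\]
We bound the sum on the right according to the size of $I$.
\begin{itemize}
\item If $|I|=0$, it is $O(L^{2\eps})$ by Lemma \ref{lem:str} and duality.
\item If $|I|=1$, it is $O(L^{1+\eps})$ by Lemma \ref{lem:count}(b).
\item If $|I|=2$, the inner sum has at most one term, so we get at most $\sum_{\bn\in\Sigma}|a_l(n_l)|^2$. Given $n_l$, there are $O(L^2)$ choices of $n_j$ and then $O(L)$ choices of $\bn$, by Lemma \ref{lem:count}(a). The sum is $O(L^3)$.
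\item If $|I|=3$, it is $\#\Sigma$, which is $O(L^{4+\eps})$ by Lemma \ref{lem:str} applied to the functions $\one_{B_i}$.
\end{itemize}
Choose $\lambda=L^{3/2}$. Then
\[
\E_\xi\|F(a+\xi)\|_2^2\lesssim L^{-2+2\eps}\Big(1+\frac L\lambda+\frac{L^3}{\lambda^2}+\frac{L^4}{\lambda^3}\Big)\lesssim L^{-2+2\eps}.
\]
Lemma \ref{lem:gauss} with $r=K^2L^{3/2}$ shows that, outside an event of probability $e^{-K^2L^{3/2}}$,
\begin{equation}\label{eq:single}
\sup_{a\in A}|g\cdot F(a)|\lesssim L^{-1+\eps}\cdot KL^{3/4}=KL^{-1/4+\eps}.
\end{equation}

\subsection{All forms at once}
Write $B_i=c_i+R_L$, with $c_j=0$, and translate each $a_i$ to $R_L$. The left side of \eqref{eq:single} then depends on $\mu$ and on the boxes only through the function in Lemma \ref{lem:kernels}. Counting also the choices of $f$ and $j$, we need \eqref{eq:single} for $O(L^{74})$ random variables at each scale $L$. The total exceptional probability is
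\[
\lesssim\sum_LL^{74}e^{-K^2L^{3/2}}\lesssim e^{-K^2}.
\]
This gives the second bound in \eqref{eq:goal} and proves Proposition \ref{prop:random}.\qed

\section{Proof of Proposition \ref{prop:tri}: the trilinear estimate}\label{sec:tri}

It suffices to prove \eqref{eq:tri} when all $f_j$ and $w_j$ have finitely many spatial Fourier modes. Indeed, $P_{\le N}f_j\to f_j$ in $Y$ and $P_{\le N}w_j\to w_j$ in $X^{s,b}_T$, so the convergence and the general bound then follow by trilinearity.

\subsection{Free waves}
Let $\chi(t)=2\sin t/t=\int_{-1}^1e^{it\mu}\,d\mu$. For $\tau\in\R$ and trigonometric polynomials $f_1,f_2,f_3$, put
\[
D_\tau(f_1,f_2,f_3)=e^{it\tau}\chi(t)\,\NN\big(S(t)f_1,S(t)f_2,S(t)f_3\big).
\]
Since $\chi(t)e^{it\Phi}=\int\one_{|\Phi-\mu|\le1}\,e^{it\mu}\,d\mu$, definition \eqref{eq:xsb} gives
\begin{equation}\label{eq:D}
\|D_\tau(f_1,f_2,f_3)\|_{X^{s,-\beta}}^2=\int_\R\langle\mu+\tau\rangle^{-2\beta}\|\NN_\mu(f_1,f_2,f_3)\|_{H^s}^2\,d\mu .
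\end{equation}
All bounds below are uniform in $\tau$. The first uses the decomposition into squares from \cite{B93}.

\begin{lem}\label{lem:block}
Let $\{i,j,k\}=\{1,2,3\}$. If $f_j=P_Lf_j$ and $f_k=P_{\le L}f_k$, then
\[
\|D_\tau(f_1,f_2,f_3)\|_{X^{s,-\beta}}\lesssim L^{12\eps}\,[f_j]_L\,\|f_k\|_2\,\big(\|f_i\|_{H^s}+L^s\|f_i\|_2\big).
\]
\end{lem}

\begin{proof}
Suppose first that $f_i$ is supported in a square $c+[0,L)^2$ with $c\in L\Z^2$. Then $\NN_\mu(f_1,f_2,f_3)$ is supported in the $L$-box centered at $c$, or at $-c$ if $i=2$. By duality and \eqref{eq:bracket},
\[
\|\NN_\mu(f_1,f_2,f_3)\|_{H^s}\lesssim(L+|c|)^s\,[f_j]_L\|f_k\|_2\|f_i\|_2\qquad\text{for all }\mu .
\]
Only $O(L^6)$ triples of frequencies occur, so the left side vanishes for $\mu$ outside a set of measure $O(L^6)$. The integral of $\langle\mu+\tau\rangle^{-2\beta}$ over such a set is $O(L^{6(1-2\beta)})=O(L^{24\eps})$. Since $L+|c|\lesssim L+|n|$ on the square, \eqref{eq:D} gives the claim in this case.

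A general $f_i$ is the sum of its restrictions to these squares. The corresponding output boxes have bounded overlap, so the bounds may be summed in $\ell^2$.
\end{proof}

\begin{lem}\label{lem:free}
Let each of $V_1,V_2,V_3$ be either $H^s$ or $Y$. Then
\[
\|D_\tau(f_1,f_2,f_3)\|_{X^{s,-\beta}}\lesssim\prod_{j=1}^3\|f_j\|_{V_j}.
\]
\end{lem}

\begin{proof}
Normalize $\|f_j\|_{V_j}=1$. Whichever space $V_j$ is, we have
\begin{equation}\label{eq:both}
\|P_{\le L}f_j\|_2\lesssim L^\eps,\qquad[f_j]_L\lesssim L^{\eps-s}.
\end{equation}
For $Y$ this follows from the definition, and for $H^s$ from Lemma \ref{lem:str}. Expand $f_j=\sum_{L_j}P_{L_j}f_j$. In each term rank the three inputs by the size of $L_j$, breaking ties by the index. Consider the terms in which a given input $i$ ranks highest.

\emph{Case 1: $V_i=Y$.} Fix $L_i=L$ and sum over the other two frequencies. This replaces each of the other two inputs by its restriction to a subset of $\{|n|\le L\}$. Apply Lemma \ref{lem:block} with $P_Lf_i$ as the input measured by $[\,\cdot\,]_L$. By \eqref{eq:both} and the definition of $Y$, the contribution is
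\[
\lesssim L^{12\eps}\cdot L^{-s-15\eps}\cdot L^\eps\cdot L^{s+\eps}=L^{-\eps}.
\]

\emph{Case 2: $V_i=H^s$.} Fix the input $j$ that ranks second and its frequency $L_j=L$, and sum over $L_i$ and $L_k$. This restricts $f_i$ to a set on which $\langle n\rangle\gtrsim L$, and $f_k$ to a subset of $\{|n|\le L\}$. The last factor in Lemma \ref{lem:block} is then $O(1)$. By \eqref{eq:both}, the contribution is
\[
\lesssim L^{12\eps}\cdot L^{\eps-s}\cdot L^\eps\le L^{-\eps}.
\]

In both cases the sum over dyadic $L$ converges.
\end{proof}

\subsection{General inputs}
Extend each $w_j$ to all times, keeping its finite set of modes and at most doubling its norm. Write it as in \eqref{eq:xsb}:
\[
u_j=S(t)f_j+\int_\R e^{it\tau_j}S(t)\tilde w_j(\tau_j)\,d\tau_j .
\]
By trilinearity, $\chi\,\NN(u_1,u_2,u_3)$ is a sum of eight superpositions of terms $D_{\tau_1-\tau_2+\tau_3}$. In each of them the $j$th input is either $f_j$, with $\tau_j=0$, or $\tilde w_j(\tau_j)$. Apply Lemma \ref{lem:free}, with $V_j=Y$ in the first case and $V_j=H^s$ in the second. Minkowski's inequality and \eqref{eq:wiener} then give
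\[
\|\chi\,\NN(u_1,u_2,u_3)\|_{X^{s,-\beta}}\lesssim\prod_{j=1}^3\big(\|f_j\|_Y+\|w_j\|_{X^{s,b}}\big).
\]
Finally, multiply by a function in $C_c^\infty(\R)$ that equals $1/\chi$ on $[-1,1]$, and restrict to $[-T,T]$. This yields \eqref{eq:tri}, and completes the proof of Theorems \ref{thm:main} and \ref{thm:quant}.\qed

\end{document}
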